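\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\{E_{mb}T_{na}g\}_{m,n\in\Z}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}

\title{A direct proof of the Casazza-Christensen condition for Weyl-Heisenberg frames.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casazza and Christensen found a pointwise condition on $g\in L^2(\R)$ under which $\wh$ is a frame for the functions in $L^2(\R)$ that vanish wherever all the translates $T_{na}g$ do. We prove their theorem, with the same hypotheses and bounds, from Parseval's identity and one application of $2st\le s^2+t^2$. The proof treats all $f\in L^2(\R)$ at once. It needs neither the Weyl-Heisenberg frame identity, nor a dense class of test functions, nor the Ron-Shen characterization of frames. It also gives the corresponding result for wavelets.
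\end{abstract}

\section{Preliminaries and notation.}

Inner products are linear in the first variable. A countable family $\{g_i\}_{i\in I}$ in a Hilbert space $\mathcal H$ is a {\it frame} for $\mathcal H$ with {\it bounds} $A,B>0$ if
\[
A\|f\|^2\le\sum_{i\in I}|\ip{f}{g_i}|^2\le B\|f\|^2,\qquad\forall f\in\mathcal H .
\]
For $g\in L^2(\R)$ and $a,b>0$, the {\it Weyl-Heisenberg system} $\wh$ consists of the functions
\[
E_{mb}T_{na}g(x)=e^{2\pi imbx}g(x-na).
\]
We collect the values of the translates of $g$ in one sequence,
\[
v(x):=\{g(x-na)\}_{n\in\Z}.
\]
Since $\int_0^a\sum_n|g(x-na)|^2dx=\|g\|^2$, this sequence lies in $\ell^2(\Z)$ for a.e.\ $x$. Put
\begin{align*}
G(x)&:=\|v(x)\|^2=\sum_{n\in\Z}|g(x-na)|^2,\\
H(x)&:=\sum_{k\ne0}|\ip{v(x)}{v(x-k/b)}|
=\sum_{k\neq0}\Big|\sum_{n\in\Z}g(x-na)\overline{g(x-na-k/b)}\Big|.
\end{align*}
Both functions have period $a$. Let $N_G$ be the zero set of $G$, and let $L^2(\R-N_G)$ be the space of all $f\in L^2(\R)$ with $f=0$ a.e.\ on $N_G$.

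\bigskip
The main theorem of Casazza and Christensen, \cite[Theorem 2.1]{CC}, obtains frame bounds on this space from $G-H$ and $G+H$. We recall the earlier routes to it for comparison; nothing quoted below is used in Section 2.

The original proof rests on the {\it Weyl-Heisenberg frame identity} of Daubechies \cite{D} and Heil and Walnut \cite{HW}. If $G$ is bounded and $f$ is bounded and compactly supported, then
\begin{equation}\label{wh}
b\sum_{m,n\in\Z}|\ip{f}{E_{mb}T_{na}g}|^2
=\sum_{k\in\Z}\int\overline{f(x)}f(x-k/b)\ip{v(x)}{v(x-k/b)}\,dx .
\end{equation}
The terms with $k\neq0$ are estimated in \cite{CC} by a reindexing identity and two applications of the Cauchy-Schwarz inequality, and the outcome is extended by density. For general frames and general $f$ the series on the right of (\ref{wh}) can diverge, see \cite{CCJ}, \cite{CL}.

The shortest route we know of goes through the following theorem of Ron and Shen \cite{RS1}, \cite{RS2}.

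\head{Theorem 1.1:} {\it $\wh$ is a frame for $L^2(\R)$ with bounds $\frac Ab,\frac Bb$ if and only if, for a.e.\ $x$, the matrix
\[
M(x)=\{\ip{v(x+j/b)}{v(x+k/b)}\}_{j,k\in\Z}
\]
defines a bounded operator on $\ell^2(\Z)$ with $AI\le M(x)\le BI$.}

\bigskip
One combines this theorem, or its subspace version when $N_G$ has positive measure, with the estimates for infinite Hermitian matrices in \cite[Section 1.6]{RS1}. This derivation is pointed out by Lemvig and van Velthoven \cite[Section 1.2]{LV}. They also give a third proof, for much more general systems, which expands an auxiliary almost periodic function in a Fourier series for $f$ in a dense subspace.

\section{The results.}

The following is \cite[Theorem 2.1]{CC}. There $A$ is the infimum of $G-H$ over $[0,a]-N_G$ and $B$ is the supremum of $G+H$ over $[0,a]$. By periodicity, those numbers satisfy (\ref{low}) and (\ref{up}).

\head{Theorem 2.1:} {\it Let $g\in L^2(\R)$ and $a,b>0$. Assume that there are constants $A,B>0$ with
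\begin{align}
G(x)-H(x)&\ge A\quad\text{for a.e.\ }x\in\R-N_G,\label{low}\\
G(x)+H(x)&\le B\quad\text{for a.e.\ }x\in\R.\label{up}
\end{align}
Then $\wh$ is a frame for $L^2(\R-N_G)$, and $\frac Ab,\frac Bb$ are frame bounds.}

\head{Proof:} Let $f\in L^2(\R)$ and write $x_j=x+j/b$ for $j\in\Z$. For a.e.\ $x$, the sum $\sum_j|f(x_j)|^2$ is finite and (\ref{up}) holds at every $x_j$. For such an $x$ the vectors $u_j:=\overline{f(x_j)}\,v(x_j)\in\ell^2(\Z)$ satisfy $\|u_j\|^2=|f(x_j)|^2G(x_j)$ and, by symmetry in $j$ and $k$,
\begin{equation}\label{cross}
\sum_{j\ne k}|\ip{u_j}{u_k}|
\le\sum_{j\ne k}\frac{|f(x_j)|^2+|f(x_k)|^2}{2}\,|\ip{v(x_j)}{v(x_k)}|
=\sum_j|f(x_j)|^2H(x_j).
\end{equation}
Thus $\sum_{j,k}|\ip{u_j}{u_k}|<\infty$. By Cauchy's criterion $F(x):=\sum_ju_j$ converges in $\ell^2(\Z)$, and $\|F(x)\|^2=\sum_{j,k}\ip{u_j}{u_k}$. Separating the terms with $j=k$ gives
\begin{equation}\label{point}
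\sum_j|f(x_j)|^2(G-H)(x_j)\le\|F(x)\|^2\le\sum_j|f(x_j)|^2(G+H)(x_j).
\end{equation}

The $n$th coordinate of $F$ is $F_n(x)=\sum_j(\overline f\,T_{na}g)(x+j/b)$, and it lies in $L^2(0,1/b)$ by (\ref{point}) and (\ref{up}). Since $\overline f\,T_{na}g\in L^1(\R)$, we may integrate term by term:
\[
\int_0^{1/b}F_n(x)e^{2\pi imbx}dx
=\int_\R\overline{f(x)}g(x-na)e^{2\pi imbx}dx=\ip{E_{mb}T_{na}g}{f}.
\]
Parseval's identity therefore reads $\int_0^{1/b}|F_n|^2=b\sum_m|\ip{f}{E_{mb}T_{na}g}|^2$. As $\|F(x)\|^2=\sum_n|F_n(x)|^2$, integrating (\ref{point}) over $[0,1/b]$ yields
\begin{equation}\label{main}
\int_\R|f|^2(G-H)\le b\sum_{m,n\in\Z}|\ip{f}{E_{mb}T_{na}g}|^2\le\int_\R|f|^2(G+H).
\end{equation}
For $f\in L^2(\R-N_G)$ the left side is at least $A\|f\|^2$ and the right side is at most $B\|f\|^2$. Finally, every $E_{mb}T_{na}g$ belongs to this space, because $|T_{na}g|^2\le G$. {\bf Q.E.D.}

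\head{Remark:} The ingredients are known, and the closest earlier work is that of Ron and Shen. The vectors $v(x_j)$ make up their pre-Gramian, and $M(x)$ is the Gram matrix of these vectors. Inequality (\ref{cross}) is the classical estimate behind Schur's test and diagonal dominance; it is used in this form in the proof of \cite[Theorem 3.1]{CCK}, for example. Periodization followed by Parseval's identity is also the first step in the usual proofs of (\ref{wh}) and of Theorem 1.1.

The simplification is that one can stop after this first step, because the hypotheses already control the integrand $\|F(x)\|^2$ at each point. Compared with \cite{CC}, the cross terms are never integrated. So the identity (\ref{wh}), the reindexing, the two Cauchy-Schwarz estimates and the density argument are replaced by (\ref{cross}) and Cauchy's criterion. Compared with the route through Theorem 1.1, $M(x)$ is never made into an operator. So there is no characterization theorem to prove, no operator norm or inverse to estimate, and no separate version for subspaces.

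\bigskip
The next example shows that the bounds can be optimal when $H\neq0$. It also shows that a proof by density requires some care.

\head{Example:} Let $a=b=1$, let $K\subset\,]0,1[$ be a compact nowhere dense set of positive measure, and put $g=\chi_K+\frac12\chi_{K+1}$. On $K+\Z$ we have $G=\frac54$ and $H=1$, and elsewhere both vanish. By Theorem 2.1 we obtain a frame for $L^2(K+\Z)$ with bounds $\frac14,\frac94$. For $f=\sum_{j=1}^J(\pm1)^j\chi_{K+j}$ and $x\in K$,
\[
\sum_j|f(x_j)|^2=J,\qquad\|F(x)\|^2=\tfrac54J\pm(J-1).
\]
Letting $J\to\infty$ shows that both bounds are optimal.

Here $N_G$ is open and dense, so $0$ is the only continuous function in $L^2(\R-N_G)$. Thus the continuous test functions used in the 1998 preprint of \cite{CC} need not be dense in that space. This is easily repaired by taking bounded, compactly supported functions instead. In the proof above the question does not arise.

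\bigskip
The derivation of (\ref{main}) used neither (\ref{low}) nor the fact that the coordinates of $v$ are translates of one function. Hence (\ref{main}) holds for $\{E_{mb}g_n\}$, where $\{g_n\}\subset L^2(\R)$ is any finite or countable family, provided that $G$ and $H$ are formed from $v(x)=\{g_n(x)\}_n$ and $G+H$ is bounded. The case of a single function gives the wavelet criterion, which is stated in slightly different form, without a written proof, as \cite[Theorem 2.5]{CC}. We use the Fourier transform $\hat f(\gamma)=\int f(x)e^{-2\pi i\gamma x}dx$.

\head{Corollary 2.2:} {\it For $a>1$, $b>0$ and $g\in L^2(\R)$, put
\[
P(\gamma)=\sum_{n\in\Z}|\hat g(a^n\gamma)|^2,\qquad
Q(\gamma)=\sum_{n\in\Z}\sum_{k\ne0}|\hat g(a^n\gamma)\hat g(a^n\gamma+k/b)|,
\]
and let $N\subseteq\R$ be the zero set of $P$. Assume that $P+Q\le B<\infty$ a.e.\ on $\R$ and that $P-Q\ge A>0$ a.e.\ on $\R-N$. Then the functions
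\[
g_{m,n}(x)=a^{-n/2}g(a^{-n}x-mb),\qquad m,n\in\Z,
\]
form a frame for $\{f\in L^2(\R):\hat f=0\text{ a.e.\ on }N\}$ with bounds $\frac Ab,\frac Bb$.}

\head{Proof:} Let $P_n,Q_n$ be the $n$th terms of $P,Q$, and put $h_n(\gamma)=a^{n/2}\hat g(a^n\gamma)$. Then $\widehat{g_{m,n}}=E_{-mba^n}h_n$, which vanishes on $N$. Fix $n$ and apply (\ref{main}) to $\hat f$ and the single function $h_n$, with $ba^n$ in place of $b$. In this case $G=a^nP_n$ and $H=a^nQ_n$, so $G+H\le a^nB$. After division by $a^n$, Plancherel's theorem gives
\[
\int_\R|\hat f|^2(P_n-Q_n)\le b\sum_{m\in\Z}|\ip{f}{g_{m,n}}|^2\le\int_\R|\hat f|^2(P_n+Q_n).
\]
Sum over $n$ and use the bounds on $P\pm Q$. {\bf Q.E.D.}

\end{document}
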